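# Bayesian Updating with Ergodic Data and Misspecified Models: A Necessary and Sufficient Condition on the Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the data are dependent and every hypothesis is wrong, the posterior probability of a set should decay at a rate given by its excess Kullback–Leibler divergence rate. The general theorems of this kind assume control of the likelihood along the sample path. I replace that assumption with a metric entropy condition. For models with bounded conditional log-densities and summable memory, the condition involves the prior alone and is necessary and sufficient. If it holds, the conclusion holds for every stationary ergodic source of finite divergence rate. If it fails, the conclusion fails for every such source with positive conditional densities. Neither mixing nor compactness is needed. A version of the condition also suffices for unbounded likelihoods under a tail assumption, and for unbounded memory if the source is β-mixing at any rate. Some such restriction is unavoidable: every fully supported prior on binary Markov chains of all orders is defeated by some ergodic source.

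## 1 Introduction

A learner puts a prior $\Pi_0$ on a family $\Theta$ of stochastic processes, observes $X_1^t$ from a source $P$ which need not belong to the family, and forms the posterior $\Pi_t$. Let $h(\theta)$ be the Kullback–Leibler divergence rate of $\theta$ from $P$, and $h(A)$ its essential infimum over $A$ under the prior. For sets $A$ of positive prior mass, one hopes for *convergence*,

$$\Pi_t(A)\to0\ \text{ a.s. whenever } h(A)>h(\Theta),\tag{C}$$

and, more precisely, for the *large deviations limit*

$$\lim_{t\to\infty}t^{-1}\log\Pi_t(A)=h(\Theta)-h(A)\ \text{ a.s.}\tag{L}$$

Which priors have these properties? Since $P$ is unknown, the most useful answer is one that does not depend on it.

For IID data and correct models, Barron, Schervish and Wasserman (1999) give an entropy condition for consistency, and Walker (2004) gives a summability condition. The misspecified IID theory begins with Berk (1966) and includes Kleijn and van der Vaart (2006), Zhang (2006) and Ramamoorthi, Sriram and Martin (2015). Grünwald and Langford (2007) show that convergence can fail even for countable models. For ergodic data, McGoff, Mukherjee and Nobel (2022) treat compact, continuously parametrized families, and Su and Mukherjee (2021) develop a related large deviations approach.

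Shalizi (2009) posed the problem for general hypotheses and dependent data. His Theorems 3 and 4 assert (C), and (L) for certain sets. They assume a sieve whose complement has prior mass $O(e^{-\beta t})$ with $\beta>2h(\Theta)$, and a bound on random last-entry times of the integrated likelihood (his Assumption 6). He asked for a bracketing or metric entropy condition to replace that bound, and doubted that conditions on the prior alone could suffice under misspecification.

The closest later work is Mildner (2026), who gives a counterexample to Shalizi's rate theorem and proves convergence and rates for very general Gibbs posteriors. His convergence theorem again has a sample-path hypothesis: an almost-sure exponential bound on the prior mass of hypotheses whose average log-likelihood exceeds its limit. Appendix A shows that Shalizi's assumptions, as written, do not imply (C) either.

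This paper gives a condition on the prior alone. Let $\mathcal N(\varepsilon,n)$ be the least number of $\varepsilon$-balls, in a metric specified below, covering all but $e^{-n}$ of the prior mass. The condition is

$$\log\mathcal N(\varepsilon,n)=o(n)\quad\text{for every }\varepsilon>0.\tag{E}$$

Theorem 1 derives (L), for all sets at once, from a general form of (E). Theorem 2 is the exact characterization. Theorem 3 shows that no fully supported prior in Shalizi's own example works for all ergodic sources.

Several tools are borrowed. The martingales over cells follow Walker (2004). Applying the ergodic theorem to conditional densities is a device from density estimation (Györfi, 1981). Nobel and Dembo (1993) showed that uniform laws need no rate of β-mixing. The necessity proof combines a martingale approximation in the style of Gordin (1969) with a minoration of Sudakov type. Theorem 3 uses a category argument in the spirit of Freedman (1965).

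## 2 Preliminaries and Notation

Observations take values in a standard Borel space $\Xi$ with a reference probability measure $\mu$. The source is stationary and is extended to all integer times. Put $\mathcal F_i=\sigma(X_j:j\le i)$, and assume $X_1^t$ has a density $p(x_1^t)$ with respect to $\mu^t$. Expectation under $P$ is $\mathbf E$. The source is *β-mixing* if the total variation distance between the law of $X_{g+1}^\infty$ and its conditional law given $\mathcal F_0$ tends to zero in mean as $g\to\infty$.

A hypothesis is a sequence of conditional probability densities $f_\theta(x|x_1^{i-1})$, jointly measurable in all arguments. Write

$$R_t(\theta)=\frac{f_\theta(X_1^t)}{p(X_1^t)},\qquad \Pi_0(R_tA)=\int_AR_t\,d\Pi_0,\qquad \Pi_t(A)=\frac{\Pi_0(R_tA)}{\Pi_0(R_t)}.$$

All sets of hypotheses are measurable. The letter $V$ denotes an a.s. finite random constant, independent of $t$, $\theta$ and cell indices, which may change from line to line.

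In any pseudometric, (E) implies the following summability property. For all $\varepsilon,\alpha>0$, a set of full prior mass has a countable partition into cells $B_j$, each contained in an $\varepsilon$-ball, with

$$\sum_j\Pi_0(B_j)^\alpha<\infty.\tag{1}$$

To see this, list the covering balls for $n=1,2,\dots$ and make them disjoint. Stage $n$ contributes $e^{o(n)}$ cells, each of mass at most $e^{-(n-1)}$.

### 2.1 Examples

*Example A.* Let $\Xi=[0,1]$ with Lebesgue measure, and let $\theta$ be any centered Gaussian random element of $C([0,1]^{k+1})$. Hypothesis $\theta$ draws $k$ uniform observations and then uses the transition density $f_\theta(x|w)\propto\Psi(\theta(w,x))$, where $w$ is the last $k$ observations. The link $\Psi$ is Lipschitz and bounded away from $0$ and $\infty$.

*Example B* (Shalizi's). Let $\Theta$ consist of all stationary binary Markov chains of finite order with positive transition probabilities. Write $\theta(y)$ for the probability of a 1 after the past $y$, and $w_k$ for the prior mass of the chains of minimal order $k$.

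### 2.2 Assumptions

**Assumption 1.** $P$ is ergodic and has finite divergence rate from at least one finite-order Markov kernel, which need not belong to $\Theta$.

Finiteness is automatic on a finite alphabet. For Markov hypotheses it follows from $h(\Theta)<\infty$. By the ergodic theorem for densities (Barron, 1985; Algoet and Cover, 1988), $X_i$ then has a conditional density $p_i$ given $\mathcal F_{i-1}$, and

$$\frac1t\log\frac{p(X_1^t)}{\prod_{i\le t}p_i(X_i)}\to0\quad\text{a.s.}\tag{2}$$

By iteration, every finite block of future observations has a conditional density given the past.

**Assumption 2.** The rate $h(\theta)=\lim t^{-1}\mathbf E[-\log R_t(\theta)]$ exists, $t^{-1}\log R_t(\theta)\to-h(\theta)$ a.s. for each $\theta$, and $h(\Theta)<\infty$.

These are Shalizi's Assumptions 2–4. Next, define a truncated divergence rate by

$$r_{\theta,i}=\frac{f_\theta(X_i|X_1^{i-1})}{p_i(X_i)},\qquad h_M(\theta)=\liminf_t\frac1t\sum_{i\le t}\mathbf E\big[-\log(r_{\theta,i}\vee e^{-M})\big].$$

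**Assumption 3.** For each $\eta>0$ there is $M>0$ such that $h_M\ge\min(h,1/\eta)-\eta$, $\Pi_0$-a.e.

*Comment:* This prevents the divergence from hiding in arbitrarily rare events, much like the witness condition of Grünwald and Mehta (2020). It holds if the variables $(-\log r_{\theta,i})^+$ are uniformly integrable. In particular, it holds if the conditional densities of the hypotheses are uniformly bounded below and $P$ has finite divergence rate from IID sampling from $\mu$.

**Assumption 4.** For all $\varepsilon,\alpha>0$ there are a countable partition $(B_j)$ of a set of full prior mass, Markov transition densities $g_j$ of orders $m_j-1$, and an event $\Omega_0\in\mathcal F_0$ of probability at least $1-\varepsilon$, with time shifts $\Omega_i\in\mathcal F_i$, such that:

1. for $\theta\in B_j$ and $i\ge m_j$, a.s. on $\Omega_{i-1}$,
$$\int\big|f_\theta(x|X_1^{i-1})-g_j(x|X_{i-m_j+1}^{i-1})\big|\,d\mu(x)\le\varepsilon;$$
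2. $\sum_j\Pi_0(B_j)^{\alpha/m_j}<\infty$;
3. either $\sup_jm_j<\infty$ or $P$ is β-mixing.

*Comment:* For Markov hypotheses of a fixed order, (1) shows that this follows from (E) in the metric $\sup_w\|f_\theta(\cdot|w)-f_{\theta'}(\cdot|w)\|_1$, whatever the source. The event $\Omega_0$ allows a small set of troublesome pasts to be ignored.

The characterization uses the following assumption on the model, in place of all the preceding ones.

**Assumption 5.** There are jointly measurable functions

$$\varphi_\theta(x_{-\infty}^0)=\sum_{n\ge0}\varphi_\theta^{[n]}(x_{-n}^0),\qquad|\varphi_\theta^{[n]}|\le a_n,\qquad\sum_n(n+1)a_n\le K,$$

with $1\le K<\infty$, such that $e^{\varphi_\theta}$ is a probability density in $x_0$ for every past. Moreover, $\log f_\theta(X_1^t)$ differs from $S_t(\theta)=\sum_{i=1}^t\varphi_\theta(X_{-\infty}^i)$ by a uniformly bounded amount.

This covers fixed-order Markov models with densities bounded away from $0$ and $\infty$. It also covers finite-state hidden Markov models whose transition probabilities and emission densities are so bounded, since their filters forget exponentially (Douc, Moulines and Rydén, 2004).

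Under Assumption 5, (E) always refers to closed balls in the separable pseudometric

$$d(\theta,\theta')=\int|\varphi_\theta-\varphi_{\theta'}|\,d\mu^\infty.$$

Call a source *admissible* if it is stationary and ergodic, with finite divergence rate from $\mu^\infty$ or, equivalently, from any hypothesis. Assumptions 1 and 2 then hold, with

$$h(\theta)=\mathbf E\log p_1(X_1)-P\varphi_\theta,\qquad P\varphi_\theta:=\mathbf E\varphi_\theta(X_{-\infty}^0).$$

Call the source *positive* if, almost surely, $p_1>0$ $\mu$-a.e.

#### 2.2.1 Verification of Assumptions for the Examples

Example A satisfies Assumption 5, and $d$ is at most a constant times the supremum distance. Let $H$ be the unit ball of the prior's reproducing kernel Hilbert space. By the inequality of Borell (1975), for large $n$ all but $e^{-n}$ of the prior lies within $\varepsilon$ of $2\sqrt n\,H$. The logarithm of the $2\delta$-covering number of $H$ is at most $\lambda^2/2-\log\Pi_0(\|\theta\|_\infty\le\lambda\delta)$ for every $\lambda>0$ (Kuelbs and Li, 1993). Taking $\lambda=c/\delta$ with $c$ arbitrarily small shows that it is $o(\delta^{-2})$. Hence (E) holds.

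In Example B, order $k$ needs at most $\lceil2/\varepsilon\rceil^{2^k}$ cells, with $m_j=k+1$. Parts 1 and 2 of Assumption 4 therefore hold if

$$\frac{\log(1/w_k)}{k2^k}\to\infty.\tag{3}$$

Assumptions 1 and 2 hold for every ergodic source. Assumption 3 holds if the prior keeps all transition probabilities above a positive constant.

## 3 Results

The three theorems are stated here and proved in §§3.1–3.5.

**Theorem 1.** *Under Assumptions 1–4, with probability 1, (L) holds simultaneously for all $A$ with $\Pi_0(A)>0$. In particular, (C) holds.*

**Theorem 2.** *Under Assumption 5, the following are equivalent.*

*(a) The prior satisfies (E).*

*(b) For every admissible source, with probability 1, (L) holds for all $A$ with $\Pi_0(A)>0$.*

*(c) For at least one positive admissible source, (L) holds for each $A$ with $\Pi_0(A)>0$.*

*(d) For every admissible source and every $B$ with $\Pi_0(B)>0$, the submodel $B$ with prior $\Pi_0(\cdot|B)$ satisfies (C).*

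**Theorem 3.** *In Example B, suppose that*
$$U(\theta,\eta)=\{\theta':\sup_y|\theta'(y)-\theta(y)|<\eta\}$$
*has positive prior mass for every $\eta>0$ and every $\theta$ with values in $(1/3,2/3)$. Then there is a stationary ergodic source with $h(\Theta)=0$ for which*
$$\limsup_t\mathbf E\,\Pi_t\{h>1/200\}\ge2/5.$$

### 3.1 Uniform Control of Ergodic Averages

The first lemma takes the place of mixing. Conditional expectations are always computed from regular conditional distributions.

**Lemma 1.** *Make Assumption 1. Fix $m,L\ge1$ and integers $s(i)\le i-m$ with $s(i+L)=s(i)+L$. Then, almost surely,*
$$\sup_{|u|\le1}\Big|\frac1t\sum_{i=1}^t\mathbf E\big[u(X_{i-m+1}^i)\mid\mathcal F_{s(i)}\big]-\mathbf Eu(X_1^m)\Big|\to0.$$

*Proof:* Let $\rho_i\in L^1(\mu^m)$ be the conditional density of $X_{i-m+1}^i$ given $\mathcal F_{s(i)}$. Along each residue class mod $L$, these form a bounded stationary sequence in a separable Banach space. By the Banach-valued Birkhoff theorem, $t^{-1}\sum_{i\le t}\rho_i$ converges a.s. in norm to a random density $\rho$.

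To identify $\rho$, fix a bounded $u$ and put $n=\max_i(i-s(i))$. Along each residue class mod $n$, the variables $u(X_{i-m+1}^i)-\int u\rho_i\,d\mu^m$ are bounded martingale differences, so their averages vanish. Birkhoff's theorem then gives $\int u\rho\,d\mu^m=\mathbf Eu$ a.s. Apply this to the indicators of a countable generating algebra. $\Box$

**Lemma 2.** *Make Assumption 1, and fix $C,\eta>0$. There is $\alpha=\alpha(P,C,\eta)>0$ with the following property. Let $u_j:\Xi^{m_j}\to[-C,C]$, and let $\pi_j\in(0,1]$ satisfy $\sum_j\pi_j^{\alpha/m_j}<\infty$. Suppose that the $m_j$ are bounded or that $P$ is β-mixing. Then a.s., for all $t$ and $j$,*
$$\sum_{i=1}^tu_j(X_{i-m_j+1}^i)\le t(\mathbf Eu_j+\eta)+\tfrac14\log(1/\pi_j)+V.$$

*Proof:* Write $u_{j,i}$ for the summand. If $P$ is β-mixing, choose $g$ so that
$$b_0=\big\|\mathrm{Law}(X_{g+1}^\infty|\mathcal F_0)-\mathrm{Law}(X_{g+1}^\infty)\big\|\in[0,2]$$
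has mean less than $\eta/(2C)$. Otherwise take $g=0$. Set $n_j=m_j+g$, $s=\eta/C^2$ and $\alpha=s/(16(1+g))$.

In both cases,
$$\sum_{i\le t}\mathbf E[u_{j,i}|\mathcal F_{i-n_j}]\le t(\mathbf Eu_j+\eta/2)+2Cn_j+V.\tag{4}$$
In the mixing case, the $i$th term exceeds $\mathbf Eu_j$ by at most $Cb_{i-n_j}$, where $b_l$ is the shift of $b_0$, and Birkhoff's theorem applies to $b_l$. In the other case, use Lemma 1 for each of the finitely many values of $m_j$.

Now put $\xi_{j,i}=u_{j,i}-\mathbf E[u_{j,i}|\mathcal F_{i-n_j}]$ and
$$H_{j,a}=\sup_{N\ge0}\sum_{0\le l<N}(\xi_{j,a+ln_j}-\eta/2),\qquad H_j=\sum_{a=1}^{n_j}H_{j,a}.$$
Along each progression the $\xi$'s are martingale differences with conditional range of length at most $2C$. Hoeffding's lemma and the maximal inequality for nonnegative supermartingales give $P(e^{sH_{j,a}}>y)\le1/y$. Thus $\mathbf Ee^{sH_{j,a}/2}\le2$ and, by convexity, $\mathbf Ee^{sH_j/(2n_j)}\le2$.

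It follows that $\sum_j\pi_j^{\alpha/m_j}e^{sH_j/(2n_j)}$ is a.s. finite. Since $n_j/m_j\le1+g$,
$$\sum_{i\le t}\xi_{j,i}\le\eta t/2+H_j\le\eta t/2+Vn_j+\tfrac18\log(1/\pi_j).\tag{5}$$

Finally, if there are infinitely many indices, summability forces $m_j/\log(1/\pi_j)\to0$. So in every case
$$\sup_j\big[cm_j-\tfrac18\log(1/\pi_j)\big]<\infty\quad\text{for all }c<\infty.\tag{6}$$
Add (4) and (5), and use (6) to absorb the terms in $n_j$. $\Box$

### 3.2 Control of the Integrated Likelihood

**Lemma 3.** *Under Assumptions 1, 2 and 4, for every $M>0$,*
$$\limsup_t\frac1t\log\int R_t(\theta)e^{th_M(\theta)}\,d\Pi_0(\theta)\le0\quad\text{a.s.}$$

*Proof:* Fix $\eta\in(0,1)$, and put $\varepsilon=\eta e^{-M}/3$ and $L=\log(1/\eta)$. Let $c(y)$ be $\log y$ clipped to $[-M,L]$. Any $\mathcal F_i$-measurable variable can be approximated in probability by functions of finitely many coordinates. Hence there are $\ell$ and a positive function $q$ on $\Xi^\ell$ such that
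$$e_i=\min\big\{M+L,\ |\log p_i(X_i)-\log q(X_{i-\ell+1}^i)|\big\}$$
has mean less than $\eta$.

Take $\alpha$ from Lemma 2 with $C=M+L$. Apply Assumption 4 with $\varepsilon$ and exponent $\min(\alpha/\ell,1/8)$. Discard null cells and put $\pi_j=\Pi_0(B_j)$. Then $\sum_j\pi_j^{1/8}<\infty$, and (6) holds. Define
$$y_{j,i}=\frac{g_j(X_i|X_{i-m_j+1}^{i-1})}{p_i(X_i)},\qquad\psi_{j,i}=y_{j,i}\vee e^{-M},\qquad d_j=-\mathbf E\log\psi_{j,i}.$$

First compare each hypothesis with the center of its cell. For $\theta\in B_j$,
$$\mathbf E\big[|r_{\theta,i}-y_{j,i}|\,\big|\,\mathcal F_{i-1}\big]\le\delta_{j,i}:=\varepsilon+2\cdot\mathbf 1_{\Omega_{i-1}^c}+2\cdot\mathbf 1_{\{i<m_j\}}.$$
The function $\log(y\vee e^{-M})$ is $e^M$-Lipschitz, so
$$h_M(\theta)\le d_j+\eta.\tag{7}$$
Also $r_{\theta,i}/\psi_{j,i}\le1+e^M|r_{\theta,i}-y_{j,i}|$. Therefore
$$\sum_j\pi_j^{-7/8}\int_{B_j}\prod_{i\le t}\frac{r_{\theta,i}}{\psi_{j,i}}\exp(-e^M\delta_{j,i})\,d\Pi_0$$
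is a nonnegative supermartingale with finite initial value, and so is a.s. bounded. Birkhoff's theorem gives $e^M\sum_{i\le t}\delta_{j,i}\le2\eta t+2e^Mm_j+V$. Using (6),
$$\int_{B_j}\prod_{i\le t}\frac{r_{\theta,i}}{\psi_{j,i}}\,d\Pi_0\le V\pi_j^{3/4}e^{2\eta t}.\tag{8}$$

Next bound the centers, starting from
$$\log\psi_{j,i}\le c(y_{j,i})+\log(1+\eta y_{j,i}).$$
Because $\mathbf E[y_{j,i}|\mathcal F_{i-1}]\le1$, the process $\sum_j\pi_j^{1/8}e^{-\eta t}\prod_{i\le t}(1+\eta y_{j,i})$ is another nonnegative supermartingale. Hence $\prod_{i\le t}(1+\eta y_{j,i})\le V\pi_j^{-1/8}e^{\eta t}$.

The function $u_j=c(g_j/q)$ depends on the last $\max(m_j,\ell)\le\ell m_j$ coordinates. At time $i$ it is within $e_i$ of $c(y_{j,i})$, so $\mathbf Eu_j\le-d_j+\eta$. Lemma 2 and the bound $\sum_{i\le t}e_i\le\eta t+V$ now give
$$\prod_{i\le t}\psi_{j,i}\le V\pi_j^{-3/8}e^{-td_j+4\eta t}.\tag{9}$$

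Combining (7)–(9),
$$\int e^{th_M(\theta)}\prod_{i\le t}r_{\theta,i}\,d\Pi_0\le Ve^{7\eta t}\sum_j\pi_j^{3/8}.$$
Use (2), and let $\eta\to0$ along a sequence. $\Box$

*Proof of Theorem 1:* The lower bound is Shalizi's argument and needs only Assumption 2. By Fubini's theorem, almost surely $t^{-1}\log R_t\to-h$ holds $\Pi_0$-a.e. On that event, Fatou's lemma on $A\cap\{h<h(A)+\eta\}$ gives
$$\liminf_tt^{-1}\log\Pi_0(R_tA)\ge-h(A)\tag{10}$$
for every $A$ of positive mass. The bound is trivial when $h(A)=\infty$.

Lemma 3 and Assumption 3 bound the corresponding limit superior by $\eta-\min(h(A),1/\eta)$, on an event of probability 1 that does not depend on $A$. Letting $\eta\to0$ gives $t^{-1}\log\Pi_0(R_tA)\to-h(A)$. Subtract the case $A=\Theta$. $\Box$

### 3.3 Sufficiency of the Entropy Condition

In this subsection and the next, Assumption 5 holds and $P$ is admissible. Define
$$\Lambda_t(A)=\frac1t\log\int_A\exp\{S_t(\theta)-tP\varphi_\theta\}\,d\Pi_0.$$

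**Lemma 4.** *The map $\theta\mapsto P\varphi_\theta$ is $d$-continuous. If (E) holds, then a.s., for every $A$ of positive mass,*
$$\frac1t\log\int_Ae^{S_t}\,d\Pi_0\to\operatorname*{ess\,sup}_{\theta\in A}P\varphi_\theta.\tag{11}$$

*Proof:* Fix $\eta>0$, and choose $m\ge1$ with $\sum_{n\ge m}a_n\le\eta$. Obtain $u_\theta$ from $\varphi_\theta$ by integrating out all but the last $m$ coordinates under $\mu$. Then $|u_\theta|\le K$, $|u_\theta-\varphi_\theta|\le2\eta$, and $\|u_\theta-u_{\theta'}\|_{L^1(\mu^m)}\le d(\theta,\theta')$.

Since $X_1^m$ has a density, there is $\varepsilon>0$ such that $d(\theta,\theta')\le\varepsilon$ implies $\mathbf E|u_\theta-u_{\theta'}|\le\eta e^{-2Km}$. This proves continuity.

Take $\alpha$ from Lemma 2 with $C=K$. Take cells as in (1), with radius $\varepsilon$, exponent $\min(\alpha/m,1/8)$, centers $\theta_j$ and masses $\pi_j>0$. For $\theta\in B_j$, let
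$$v_i=|u_\theta-u_{\theta_j}|(X_{i-m+1}^i),\qquad Z_t(\theta)=\prod_{i\le t}\frac{e^{v_i}}{\mathbf E[e^{mv_i}|\mathcal F_{i-m}]^{1/m}}.$$
This is the geometric mean of $m$ mean-one products, one for each residue class. So $\mathbf EZ_t(\theta)\le1$. By Markov's inequality and Borel–Cantelli, eventually
$$\sum_j\pi_j^{-7/8}\int_{B_j}Z_t\,d\Pi_0\le t^2.$$

Since $0\le v_i\le2K$, the logarithm of the $i$th denominator is at most $e^{2Km}\mathbf E[v_i|\mathcal F_{i-m}]$. By Lemma 1, these logarithms sum to at most $2\eta t$ for large $t$, uniformly in $\theta$. Applying Lemma 2 to the centers and collecting errors,
$$S_t(\theta)-tP\varphi_\theta\le8\eta t+\tfrac14\log(1/\pi_j)+\log Z_t(\theta)+V.$$
Integrating gives $\limsup_t\Lambda_t(\Theta)\le8\eta$. As $\eta$ is arbitrary, this proves the upper bound in (11) for all $A$. The lower bound is (10). $\Box$

### 3.4 Necessity of the Entropy Condition

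The aim is to show that many separated hypotheses overfit any positive source, by more than their small prior mass can offset. Let $F_\theta^{y,\ell}$ be the law of $\ell$ observations generated by the kernel $e^{\varphi_\theta}$ from the past $y$.

**Lemma 5.** *For each $\varepsilon>0$ there are $\kappa\in(0,1]$ and $n_0$ such that $d(\theta,\theta')>\varepsilon$ implies*
$$D(F_\theta^{y,\ell}\,\|\,F_{\theta'}^{y,\ell})\ge\kappa(\ell-n_0)\quad\text{for all }y,\ell.$$

*Proof:* Put $G(y)=\int|\varphi_\theta-\varphi_{\theta'}|(y,x)\,d\mu(x)$. Choose $n_0$ with $4\sum_{n>n_0}a_n\le\varepsilon/2$. Let $\bar G$ be $G$ with all but the last $n_0$ coordinates integrated out. Then $G\ge(\bar G-\varepsilon/2)^+$, and the right side has $\mu^{n_0}$-mean at least $\varepsilon/2$.

Under $F_\theta^{y,\ell}$, any $n_0$ consecutive observations have density at least $e^{-Kn_0}$. So at every step after the first $n_0$, the mean of $G$ is at least $e^{-Kn_0}\varepsilon/2$. By Pinsker's inequality, the conditional divergence at each step is at least $e^{-2K}G^2/2$. The chain rule and Jensen's inequality finish the proof. $\Box$

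**Lemma 6.** *Let $P$ be positive and $\varepsilon>0$. There are an integer $m$, martingale differences $Y_b(\theta)$ for the filtration $\mathcal G_b=\mathcal F_{bm}$, bounded by $\Gamma=2mK$, and identically distributed $\mathcal G_{b-1}$-measurable variables $v_b\in(0,1]$, such that:*

1. *$|S_{Nm}(\theta)-NmP\varphi_\theta-\sum_{b=1}^NY_b(\theta)|$ is bounded, uniformly in $\theta$, by a random variable of mean $o(N)$;*
2. *$\mathbf E[(Y_b(\theta)-Y_b(\theta'))^2|\mathcal G_{b-1}]\ge v_b$ whenever $d(\theta,\theta')>\varepsilon$.*

*The integer $m$ does not depend on $P$. Over sources with $p_1\ge e^{-K}$, the mean $\mathbf Ev_1$ has a common positive lower bound.*

*Proof:* Choose $m$ with $\kappa(m-n_0)\ge4K+2$. Block $b$ consists of the times $(b-1)m<i\le bm$. Write $\mathbf E_b=\mathbf E[\cdot|\mathcal G_b]$, and call $[i-n,i]$ the window of the term $T_{n,i}=\varphi_\theta^{[n]}(X_{i-n}^i)$. Define
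$$Y_b(\theta)=\sum_{(n,i):\ \text{window meets block }b}(\mathbf E_b-\mathbf E_{b-1})T_{n,i}.$$
For each $n$ there are $m+n$ such windows, so $|Y_b|\le\Gamma$.

Let $s_n(i)$ be the largest multiple of $m$ strictly below $i-n$. The contributions of $T_{n,i}$ to all the $Y_b$ telescope to $T_{n,i}-\mathbf E[T_{n,i}|\mathcal F_{s_n(i)}]$. For each $n$, at most $2n$ windows cross an end of $[1,Nm]$. Consequently
$$\Big|S_{Nm}(\theta)-\sum_{b=1}^NY_b(\theta)-\sum_n\sum_{i=1}^{Nm}\mathbf E[T_{n,i}|\mathcal F_{s_n(i)}]\Big|\le4K.$$
Apply Lemma 1 for each $n$. Dominated convergence, with $\sum a_n<\infty$, gives part 1.

For part 2 it suffices to take $b=1$. The terms with $1\le i\le m$ sum to $S_m(\theta)$. For each $n$, only $n$ other windows meet the block. So, with $\Delta=S_m(\theta)-S_m(\theta')$,
$$\big|Y_1(\theta)-Y_1(\theta')-(\Delta-\mathbf E_0\Delta)\big|\le4K.\tag{12}$$

Fix the past $y$. By Lemma 5, $\Delta$ has mean at least $4K+2$ under $F_\theta^{y,m}$, while $|\Delta|\le2Km$. Hence $F_\theta^{y,m}(\Delta\ge4K+1)\ge1/(2Km)$, and
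$$\mu^m(\Delta\ge4K+1)\ge\tau:=e^{-Km}/(2Km).$$
By symmetry, $\mu^m(\Delta\le-4K-1)\ge\tau$.

Let $\rho$ be the conditional density of $X_1^m$ given $\mathcal F_0$. Positivity of the source implies, by induction on $m$, that $\rho>0$ a.e. Let $z$ be the largest number in $\{1,\frac12,\frac14,\dots\}$ with $\mu^m(\rho<z)\le\tau/2$, and put $v_1=z\tau/2$. Each of the two events above has conditional probability at least $v_1$. By (12), $|Y_1(\theta)-Y_1(\theta')|\ge1$ on one of them, chosen according to the sign of $\mathbf E_0\Delta$. This proves part 2.

If $p_1\ge e^{-K}$, then $z\ge e^{-Km}/2$, which gives the common bound. $\Box$

Given $\varepsilon,\delta>0$, call a sequence of sets $D_n$, indexed by infinitely many $n$, *diffuse* if $\Pi_0(D_n)\ge e^{-2n}$ and every $\varepsilon$-ball has $\Pi_0(\cdot|D_n)$-mass at most $e^{-\delta n}$.

**Lemma 7.** *Fix $\varepsilon,\delta>0$ and a positive source. There is $\gamma\in(0,1]$ such that the union $A$ of any diffuse sequence satisfies $\limsup_t\Lambda_t(A)\ge\gamma$ a.s. One value of $\gamma$ serves for all admissible sources with $p_1\ge e^{-K}$.*

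*Proof:* Use Lemma 6, and write $\bar v=\mathbf Ev_1$. Choose an integer $L\ge\delta$ with $\bar v\sqrt{\delta L}\ge256\,\Gamma$. Put
$$N=Ln,\qquad\lambda=\frac{\sqrt{\delta/L}}{4\Gamma},\qquad\nu=\Pi_0(\cdot|D_n).$$
Define $U_b=\sum_{a=1}^bY_a$, $W_b=\int e^{\lambda U_b}d\nu$ and $d\nu_b=e^{\lambda U_b}d\nu/W_b$.

First, the tilted measures remain spread out. Let $Q_b=(\nu_b\times\nu_b)\{d\le\varepsilon\}$ and $\bar U_b=\int U_b\,d\nu$. Jensen's inequality gives $W_b\ge e^{\lambda\bar U_b}$, so
$$Q_b\le\iint_{d\le\varepsilon}\exp\{\lambda(U_b(\theta)+U_b(\theta')-2\bar U_b)\}\,d\nu\,d\nu.$$
The martingale in the exponent has increments bounded by $4\Gamma$. By Hoeffding's lemma, for $b\le N$,
$$\mathbf EQ_b\le e^{-\delta n}e^{8\lambda^2\Gamma^2N}=e^{-\delta n/2}.$$
This is at most $\bar v/2$ for large $n$.

Second, while the measures are spread out, $\log W_b$ drifts upward. Since $\lambda\Gamma\le1/4$, tilting by $e^{sY_b}$ with $0\le s\le\lambda$ leaves at least half of any variance. Taylor's theorem therefore gives
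$$\log\frac{W_b}{W_{b-1}}\ge\lambda\int Y_b\,d\nu_{b-1}+\frac{\lambda^2}8\iint(Y_b(\theta)-Y_b(\theta'))^2\,d\nu_{b-1}d\nu_{b-1}.$$
The first term has mean zero. The second has mean at least $\lambda^2\mathbf E[v_b(1-Q_{b-1})]/8\ge\lambda^2\bar v/16$. Since $\lambda\le1$, Jensen's inequality yields
$$\mathbf E\log\int e^{U_N}d\nu\ge\lambda^{-1}\mathbf E\log W_N\ge\frac{\lambda N\bar v}{16}\ge4n.$$

At time $t=mLn$, part 1 of Lemma 6 now gives $t\,\mathbf E\Lambda_t(A)\ge4n-2n-o(n)$. Set $\gamma=1/(mL)$. Since $\Lambda_t\le2K$, Fatou's lemma gives $\mathbf E\limsup_t\Lambda_t(A)\ge\gamma$.

Shifting the data changes $S_t$ by at most $2K$. The limit superior is therefore invariant, and hence a.s. constant. $\Box$

*Proof of Theorem 2:* Lemma 4 shows that (a) implies (b). Statement (b) implies (c), by taking the IID source $\mu^\infty$, and (d), by taking ratios of posterior probabilities.

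Now suppose (E) fails. Then for some $\varepsilon,\delta>0$ we have $\mathcal N(\varepsilon,n)>e^{3\delta n}$ infinitely often. For such $n$, repeatedly remove from $\Theta$ an $\varepsilon$-ball holding more than a fraction $e^{-2\delta n}$ of the remaining mass. After $\lceil ne^{2\delta n}\rceil$ removals, at most $e^{-n}$ would remain, which is impossible for large $n$. So the procedure stops earlier, at a set $D_n$ with
$$\Pi_0(D_n)>e^{-n},\qquad\Pi_0(\text{any }\varepsilon\text{-ball}\mid D_n)\le e^{-2\delta n}.$$
Any subsets of the $D_n$ whose relative masses are bounded below are diffuse for large $n$.

One more observation is needed. By separability, every set of positive mass contains a totally bounded set $A_0$ of positive mass: intersect it with finite unions of $1/l$-balls, $l\ge1$, each omitting sufficiently little mass. The prior $\Pi_0(\cdot|A_0)$ satisfies (E), so (11) holds for $A_0$.

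*Failure of (c).* Suppose (L) held for a positive source. Applied to $A_0$, it would give (11) for $\Theta$, and hence for each set of positive mass. Divide $\Theta$ into finitely many sets on which $P\varphi_\theta$ varies by at most $\gamma/2$. Then (11) gives $\limsup_t\Lambda_t(\Theta)\le\gamma/2$, contradicting Lemma 7.

*Failure of (d).* Let $\gamma$ be the common constant in Lemma 7. Put $s=\gamma/(8K)$ and $\zeta=s\kappa/8$. By pigeonholing, there is an interval $I$ of length $\zeta$ such that $\{\mu^\infty\varphi_\theta\in I\}$ has $\Pi_0(\cdot|D_n)$-mass bounded below for infinitely many $n$.

Choose $\theta_0$ in this set such that every ball about $\theta_0$ has positive mass. Almost every point qualifies. Along those $n$, the sets
$$D_n\cap\{\mu^\infty\varphi_\theta\in I\}\cap\{d(\theta,\theta_0)>\varepsilon\}$$
are eventually diffuse. Let $A$ be their union.

Fix a past $y$. Form a source from independent blocks of length $\ell$, each with law $(1-s)\mu^\ell+sF_{\theta_0}^{y,\ell}$, and a uniformly random phase. This source is stationary and ergodic. Its conditional densities are mixtures of densities with values in $[e^{-K},e^K]$, so it is admissible and $p_1\ge e^{-K}$.

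Changing the past before a block changes the block sum of $\varphi_\theta$ by at most $2K$. Therefore $P\varphi_{\theta_0}-P\varphi_\theta$ is within $4K/\ell$ of
$$(1-s)(\mu^\infty\varphi_{\theta_0}-\mu^\infty\varphi_\theta)+\frac s\ell D(F_{\theta_0}^{y,\ell}\,\|\,F_\theta^{y,\ell}).$$
For $\theta\in A$, the divergence lies between $\kappa(\ell-n_0)$ and $2K\ell$. Taking $\ell$ large gives
$$4\zeta\le P\varphi_{\theta_0}-P\varphi_\theta\le\gamma/2\qquad(\theta\in A).$$

By the continuity in Lemma 4, there is a totally bounded $A_0$ of positive mass on which $|P\varphi_\theta-P\varphi_{\theta_0}|\le\zeta$. With $B=A\cup A_0$, we have $h(A)\ge h(B)+3\zeta$. But Lemma 7 and (11) give
$$\limsup_t\frac1t\log\int_Ae^{S_t}d\Pi_0\ge P\varphi_{\theta_0}+\frac\gamma2>P\varphi_{\theta_0}+\zeta\ge\lim_t\frac1t\log\int_{A_0}e^{S_t}d\Pi_0.$$
Hence $\limsup_t\Pi_t(A|B)=1$ a.s., and (d) fails. $\Box$

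### 3.5 Unbounded Memory without Mixing

*Proof of Theorem 3:* Let $\mathcal K$ be the set of stationary binary laws whose conditional probabilities lie in $[1/3,2/3]$. It is convex and weakly compact. Markov chains with transition probabilities in $(1/3,2/3)$ are dense in it, by Markov approximation followed by shrinkage towards $1/2$. The same approximations show that $h(\Theta)=0$ for every source in $\mathcal K$. The ergodic laws form a $G_\delta$ among stationary laws, and so a dense $G_\delta$ in $\mathcal K$.

Write $h_P$ to display the source, and $F_\theta$ for the law of the chain $\theta$. The rate $h_P(\theta)$ is a cross-entropy minus an entropy rate, so it is affine and lower semicontinuous in $P$. Let $O_n$ be the set of $P\in\mathcal K$ for which
$$h_P(\theta)>1/100\quad\text{and}\quad\mathbf E_P\Pi_t(U(\theta,\eta))>2/5$$
for some $t\ge n$, some $\eta\le1/1000$, and some $\theta$ with values in $(1/3,2/3)$. This set is open. Log transition probabilities change by at most $4\eta$ within $U(\theta,\eta)$, so $h_P>1/200$ there. By Baire's theorem, it suffices to show that each $O_n$ is dense.

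Fix a chain $\theta_0$ with values in $(1/3,2/3)$ and a convex neighborhood of $F_{\theta_0}$. Let $\sigma(y)=1$ if $\theta_0(y)\ge1/2$, and $\sigma(y)=-1$ otherwise. For small $\delta>0$, the chain $\theta_1=\theta_0+\delta\sigma$ has its law in $\mathcal K$ and in the neighborhood. Define
$$T_k(x_{-\infty}^0)=\frac1k\sum_{i=1-k}^0\sigma(x_{-\infty}^{i-1})\big(x_i-\theta_0(x_{-\infty}^{i-1})\big),\qquad\theta=\theta_0-\frac\sigma8\mathbf 1_{\{T_k>\delta/2\}}.$$
This is a finite-order chain with values in $(1/3,2/3)$. Under $F_{\theta_1}$ we have $T_k\to\delta$. So Pinsker's inequality gives, for large $k$,
$$h_{F_{\theta_1}}(\theta)\ge F_{\theta_1}(T_k>\delta/2)/32>1/50.$$

Take $\eta\le\min(\delta/4,1/1000)$ small enough that every $\theta'\in U=U(\theta,\eta)$ has $F_{\theta'}\in\mathcal K$. Under $F_{\theta'}$, each summand of $T_k$ has conditional mean at most $\delta/4$. By the Azuma–Hoeffding inequality, $F_{\theta'}(T_k>\delta/2)\le e^{-k\delta^2/8}$.

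It follows that $\int|\theta'-\theta_0|\,dF_{\theta'}\to0$ uniformly over $U$ as $k\to\infty$ and $\eta\to0$. Every weak limit of these laws is stationary with kernel $\theta_0$, and so equals $F_{\theta_0}$. Fix $k$ and $\eta$ so that all of them lie in the chosen neighborhood.

Limiting word frequencies identify a Markov chain. Martingale convergence under the joint law of parameter and data (Doob, 1949) therefore gives $\Pi_t(U)\to1$ $F_{\theta'}$-a.s. for almost every $\theta'\in U$. Such a $\theta'$ exists because $\Pi_0(U)>0$. The law $(F_{\theta'}+F_{\theta_1})/2$ then belongs both to the neighborhood and to $O_n$. $\Box$

### 3.6 Application of the Results to the Examples

In Example A, (L) holds for every admissible source and every Gaussian prior with continuous paths. Nothing is required of the source's memory or of the prior's smoothness.

In Example B, suppose (3) holds. If the transition probabilities are bounded below, Theorem 1 gives (L) for every β-mixing source, including Shalizi's even process. Such priors can also satisfy the hypothesis of Theorem 3, so part 3 of Assumption 4 cannot be dropped.

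Without the lower bound, Lemma 3 still applies. Let $\mathcal H^2(\theta)$ be the mean of $\int(\sqrt{p_i}-\sqrt{f_\theta})^2d\mu$, where $f_\theta$ is the transition density of the chain. The inequality $-\log y\ge2(1-\sqrt y)$ gives $h_M\ge\mathcal H^2-2e^{-M/2}$. By (10), for every β-mixing source with $h(\Theta)=0$, the posterior mass of $\{\mathcal H^2>\eta\}$ vanishes exponentially for each $\eta>0$.

## 4 Discussion

Within Assumption 5, dependence has no effect on which priors obey (L). A prior that works for one positive source works for all admissible sources. Lemma 1 explains why. The predictable part of the log-likelihood may converge slowly, but it converges uniformly over hypotheses. Only the martingale part can be overfitted, and (E) is exactly what prevents this. Because (E) is unchanged by rescaling $n$, it needs no comparison between the prior's tail and $h(\Theta)$.

One would like the entropy condition to suffice with no restriction on memory or tails. Theorem 3 rules out dropping the first restriction. For the second, take IID uniform data on $[0,1]$. Give prior mass $1/2$ to the truth and mass $2^{-n-1}$ to the uniform law on $[2^{-n},1]$, for $n\ge1$. Assumptions 1, 2 and 4 hold, and every false hypothesis has $h=\infty$. Eventually $\min_{i\le t}X_i>t^{-3}$, while $\Pi_0(R_t)$ stays bounded. So the false hypotheses retain posterior mass at least a random positive multiple of $t^{-3}$, and (L) fails.

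Necessity has been proved only under Assumption 5. Outside that class Theorem 1 gives sufficient conditions, and I do not claim that its exponent $\alpha/m_j$ is optimal. Rates of contraction on shrinking neighborhoods are not addressed.

## Appendix A: The Last-Entry Assumption Does Not Imply Convergence

This is a countable variant of the counterexample in Barron, Schervish and Wasserman (1999). Let the data be IID uniform on $[0,1]$, and use two families of IID hypotheses.

The *good* densities equal $1+2^{-n}$ and $1-2^{-n}$ on the two halves of the interval, for $n\ge2$. Their prior masses are proportional to $\exp(-4^n)$.

The *bad* densities are indexed by $N\ge1$ and $s\in\{\pm1\}^N$. On the two halves of the $l$th of $N$ equal intervals, they equal $1+s_l/2$ and $1-s_l/2$. Their masses are proportional to $N^{-2}2^{-N}$. Thus $h(\Theta)=0$, while every bad density has $h=\frac12\log\frac43$.

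Choose finite sets $G_t\uparrow\Theta$ with $\Pi_0(G_t^c)\le e^{-t}$. Shalizi's Assumptions 1–5 and 7 hold, since convergence on a finite set is uniform and $h(G_t\cap A)\to h(A)$. His Assumption 6 requires that, for each $\delta>0$ and all large $t$,
$$n^{-1}\log\Pi_0(R_nG_t)\le\delta-h(G_t)\quad\text{for all }n>t.$$
This holds because $h(G_t)\to0$ and the martingale $\Pi_0(R_n)$ is a.s. bounded.

By Borel–Cantelli, eventually the first $t$ observations are pairwise more than $t^{-4}$ apart. For every $N\ge t^4$, the likelihood averaged over $s$ is then exactly 1. Hence $\Pi_0(R_t\,\mathrm{bad})\ge ct^{-4}$ for a constant $c>0$. On the other hand, the $n$th good density has Hellinger affinity at most $1-4^{-n}/8$ with the truth, so
$$\mathbf E\sqrt{\Pi_0(R_t\,\mathrm{good})}\le C\sum_n\exp\{-4^n/2-t4^{-n}/8\}\le C'e^{-\sqrt t/3}.$$
Thus $\Pi_0(R_t\,\mathrm{good})\le e^{-\sqrt t/3}$ eventually, and $\Pi_t(\mathrm{bad})\to1$ a.s. The gap in the proof of Shalizi's Theorem 3 is that it applies Assumption 6 to $A\cap G_t$, for which it was not assumed.
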